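\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}

\begin{document}
\title[Ideals of many general forms]{Ideals of many general forms: Fr\"oberg's conjecture and the absence of ghost terms}
\author{Claude}
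\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of $r$ general forms in a polynomial ring $R$ with $n$ variables over an infinite field, and let $d$ be the least of their degrees. We first show that $R/I$ has the Hilbert function predicted by Fr\"oberg up to degree $2d-n+1$, and up to degree $2d-1$ if $n>4d$. As a consequence, Fr\"oberg's conjecture is true for $r\ge\binom{2n-2}{n-1}$ forms of the same degree, whatever that degree is, and for $r>2^{n-1}$ such forms if the degree is large. Our main result concerns the minimal free resolution. Migliore and Mir\'o-Roig described its shape assuming the Maximal Rank property, and they showed that it can have unexpected redundant (``ghost'') terms. We prove, with no such assumption, that if the least degree occurs at least $r_0(n)$ times then there are no ghost terms, and we give all of the graded Betti numbers. The bound $r_0(n)$ depends only on the number of variables. Finally, we obtain the Weak Lefschetz property for $r\ge\binom{2n-4}{n-2}$ general forms of the same degree.
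\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $R=\kk[x_1,\dots,x_n]$, where $n\ge2$ and $\kk$ is an infinite field of any characteristic. Let $I=(F_1,\dots,F_r)$ be generated by general forms of degrees $d=d_1\le\dots\le d_r$. There are two long-standing predictions about $R/I$. Fr\"oberg \cite{froberg} conjectured that its Hilbert series is $\prod_i(1-z^{d_i})/(1-z)^n$, truncated at the first non-positive coefficient. Iarrobino \cite{iarrobino} conjectured that two consecutive modules in its minimal free resolution have no common summand (no \emph{ghost term}) other than those forced by Koszul relations. We begin by recalling what is known about each.

Fr\"oberg's conjecture is true for $r\le n$, for $n=2$ \cite{froberg}, for $n=3$ \cite{anick}, and in characteristic zero for $r=n+1$ \cite{stanley}. Most other results concern forms of one degree $d$ and the Hilbert function in a degree $d+k$. Hochster and Laksov \cite{HL} settled $k=1$. Criteria for larger $k$ were given by Aubry \cite{aubry}, by Migliore and Mir\'o-Roig \cite[Proposition 2.2]{MMR} and by Nenashev \cite{nenashev}; see \cite{BC} for unequal degrees. Recently Boij, Dannetun and Lundqvist \cite{BDL} settled $k=2$ for $d>2$, and all $k<d$ when $n$ is sufficiently large in terms of $d$. Their criterion requires $\dim R_{d+k}\ge(\dim R_k)^2$, which for fixed $n$ means that $k=O(\sqrt d)$. Wang \cite{wang} has computer-assisted results in four variables, including the case of six forms of degree $d\le30$. As far as we know, there was no pair $(n,r)$ with $n\ge4$ and $r\ge n+2$ for which the conjecture had been proved for all large $d$.

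Less is known about the resolution. Iarrobino's conjecture is false as stated \cite{MMR2}, and Migliore and Mir\'o-Roig \cite[Theorem 3.3]{MMR} produced non-Koszul ghost terms for every $r$ with $n+1\le r\le 2n-2$. They also restricted where such terms can be. Let $c$ be the maximal socle degree of $R/I$, and assume the Maximal Rank property for all ideals of fewer than $r$ general forms. Then by \cite[Theorem 3.15]{MMR} the $p$-th module of the resolution, for $p\ge2$, consists of Koszul syzygies together with unspecified numbers of copies of $R(-c-p+1)$ and $R(-c-p)$. Pardue and Richert \cite{PR} have a similar theorem for semi-regular sequences, and there is related work in \cite{MMN}. Exact Betti numbers have been found mainly for almost complete intersections; see \cite{MMR2,MMN} and the recent papers \cite{dannetun,DGH}.

The purpose of this paper is to remove the hypothesis from \cite[Theorem 3.15]{MMR}, and to find the unspecified numbers, as soon as there are enough generators. Here ``enough'' depends on $n$ but not on $d$.

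Section \ref{first} deals with the Hilbert function. We prove that Fr\"oberg's prediction is correct in every degree
\[
t\le 2d-\min\left\{n-1,\sqrt{d\log(64d)}\right\},
\]
and in every degree $t\le 2d-1$ if $n>4d$ (Theorem \ref{hilbert}). There is no condition on $r$ or on $d_2,\dots,d_r$. It follows that the whole conjecture holds if the degree $d$ occurs at least $\binom{2n-2}{n-1}$ times (Corollary \ref{froberg cor}).

The main result is in Section \ref{ghost}. There is a number $r_0(n)$ such that, if the degree $d$ occurs at least $r_0(n)$ times, then the resolution of $R/I$ has no ghost terms and is given by a closed formula (Theorem \ref{main} and Corollary \ref{main cor}). So for forms of one degree in a given number of variables, the conjectures of Fr\"oberg and of Iarrobino hold for all but finitely many $r$, simultaneously for all $d$. This is an analogue of the theorem of Hirschowitz and Simpson \cite{HS} on the resolution of many general points. In Section \ref{wlp} we draw a consequence for the Weak Lefschetz property and say what remains open.

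Like \cite{HL,aubry,BDL}, we count dimensions on an incidence variety. Those papers parametrize the syzygies of the $F_i$. We parametrize instead the linear functionals that vanish on $I_t$, and we sort them by the ranks of their catalecticant matrices. The description of the tangent spaces to these rank loci is classical; see Iarrobino and Kanev \cite[Chapter 3]{IK}. What we add are bounds for these tangent spaces that are linear in the rank, both for $R$ and for the modules of Koszul cycles.

\section{First syzygies of general forms}\label{first}

Maximal rank is an open condition and $\kk$ is infinite, so in all proofs we may and do assume that $\kk$ is algebraically closed. We write $N(j)=\dim R_j$, which is $\binom{j+n-1}{n-1}$ for $j\ge0$ and is $0$ for $j<0$. For a finitely generated graded $R$-module $M$ consider the map
\[
\mu_t^M:\bigoplus_{i=1}^r M_{t-d_i}\longrightarrow M_t,\qquad (a_i)\longmapsto\sum F_ia_i .
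\]
We abbreviate $\mu_t^R$ to $\mu_t$. For $t<2d$, Fr\"oberg's conjecture holds up to degree $t$ exactly when $\mu_0,\dots,\mu_t$ have maximal rank.

Let $0\le k\le t$. A functional $\Phi\in M_t^*$ defines a pairing
\[
R_{t-k}\times M_k\longrightarrow\kk,\qquad (f,a)\longmapsto\Phi(fa).
\]
Let $\Sigma_h\subset M_t^*$ be the locally closed set where this pairing has rank $h$. We say that $M$ \emph{satisfies} $(*)_{k,t}$ if
\[
\dim\Sigma_h\le h\cdot\frac{\dim M_t}{\dim M_k}\qquad\text{for every }h.
\]

\begin{proposition}\label{criterion}
Assume that $M$ satisfies $(*)_{t-d_i,t}$ for every $i$ with $M_{t-d_i}\ne0$. Then $\mu^M_t$ has maximal rank for general $F_1,\dots,F_r$.
\end{proposition}

\begin{proof}
We may assume that $M_t\neq0$. Put $P=\prod_iR_{d_i}$ and
\[
\Gamma=\{(F,\Phi)\in P\times M_t^*\ :\ \Phi(F_iM_{t-d_i})=0\text{ for all }i\}.
\]
The fiber of $\Gamma$ over $F$ is the dual of $\coker\mu_t^M$. Hence for general $F$ this cokernel has dimension at most $\dim\Gamma-\dim P$.

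Partition $M_t^*$ according to the ranks $h_1,\dots,h_r$ of the pairings $R_{d_i}\times M_{t-d_i}\to\kk$, and consider a stratum of dimension $\sigma$. The fiber of $\Gamma$ over each of its points is a linear subspace of $P$ of codimension $\sum h_i$. By hypothesis $h_i\ge\sigma\dim M_{t-d_i}/\dim M_t$ for each $i$. So the part of $\Gamma$ over this stratum has dimension at most
\[
\dim P+\sigma\left(1-\frac{\sum_i\dim M_{t-d_i}}{\dim M_t}\right).
\]
Since $0\le\sigma\le\dim M_t$, the general cokernel has dimension at most $\max\{0,\dim M_t-\sum_i\dim M_{t-d_i}\}$.
\end{proof}

We will verify $(*)_{k,t}$ by means of the following standard fact.

\begin{lemma}\label{tangent}
Let $X\times Y\to Z$ be a bilinear map of finite-dimensional vector spaces. Let $\Sigma\subset Z^*$ be a non-empty constructible set on which the induced pairing $X\times Y\to\kk$ has constant rank. For $\Phi\in\Sigma$ let $U_\Phi\subset X$ and $W_\Phi\subset Y$ be its two kernels, and let $U_\Phi W_\Phi\subset Z$ be the span of the products. Then
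\[
\dim\Sigma\le\max_{\Phi\in\Sigma}\ \codim_Z U_\Phi W_\Phi .
\]
\end{lemma}

\begin{proof}
At a bilinear form of rank exactly $h$, with kernels $U$ and $W$, the tangent space to the variety of forms of rank $\le h$ consists of the forms vanishing on $U\times W$. The preimage of this variety in $Z^*$ contains $\Sigma$, and its tangent space at $\Phi$ is therefore $(U_\Phi W_\Phi)^\perp$.
\end{proof}

For a homogeneous ideal $J$ we write $H_J(j)=\dim(R/J)_j$. The first part of the next lemma is a well-known weak form of Macaulay's theorem. The second part uses the decomposition of $R$ over the subring generated by the $x_i^2$, a device familiar from Frobenius powers (compare \cite{DH}).

\begin{lemma}\label{squares}
Let $J\subset R$ be a homogeneous ideal.
\begin{itemize}
\item[(a)] The ratio $H_J(j)/N(j)$ is non-increasing for $j\ge0$. (This also holds for $n=1$.)
\item[(b)] $H_{J^2}(t)\le\sum_j\binom{n}{t-2j}H_J(j)$, with equality if $J=0$.
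\item[(c)] If $k\ge0$ and $t\ge2k+n-1$, then $H_{J^2}(t)/N(t)\le H_J(k)/N(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\init(J)^2\subset\init(J^2)$, we may assume that $J$ is monomial.

(a) Give each pair of monomials $(v,x_iv)$, with $\deg v=j$, a weight equal to the exponent of $x_i$ in $x_iv$. The total weight at a monomial of degree $j$ is $j+n$, and at a monomial of degree $j+1$ it is $j+1$. If $x_iv\notin J$ then $v\notin J$. Hence $(j+1)H_J(j+1)\le(j+n)H_J(j)$, with equality for $J=0$.

(b) Every monomial of degree $t$ is uniquely $v^2s$ with $s$ squarefree. If it is not in $J^2$, then $v\notin J$.

(c) The non-zero terms in (b) have $j\ge(t-n)/2\ge k-\frac12$, and so $j\ge k$. By (a) they satisfy $H_J(j)\le N(j)H_J(k)/N(k)$. Now use $\sum_j\binom n{t-2j}N(j)=N(t)$.
\end{proof}

Part (c) is all that we need when $n$ is small compared with $d$. For large $n$ the following estimate is better. It is used only for parts (b) and (c) of Theorem \ref{hilbert}. The eigenvalues in its proof are those of the P\'olya urn (cf.\ \cite{KZ}).

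\begin{lemma}\label{polya}
Let $k\ge0$, $e\ge1$ and $t=k+e$, and assume that
\begin{equation}\label{gap}
2\,\frac{N(k)}{N(e)}\le\frac{ne}{t(k+n)}.
\end{equation}
If the subspaces $U\subset R_e$ and $W\subset R_k$ both have codimension $h$, then $UW$ has codimension at most $hN(t)/N(k)$ in $R_t$.
\end{lemma}

\begin{proof}
Passing to initial spaces does not increase $\dim UW$, so we may assume that $U$ and $W$ are spanned by monomials. The question is then independent of the field. Passing to generic initial spaces in characteristic zero \cite[\S15.9]{eisenbud}, we may assume that $U$ and $W$ are strongly stable, i.e.\ closed under replacing a factor $x_j$ by $x_i$ with $i<j$. We regard them as sets of monomials. Put $w=1-h/N(k)$ and $\kappa=N(k)/N(e)$.

Choose independent uniform random points $\beta_1,\dots,\beta_{n-1},\sigma_1,\dots,\sigma_t$ in $[0,1]$. Label $\sigma_l$ by $x_i$ if exactly $i-1$ of the $\beta$'s lie to its left. Let $v$ be the product of the labels of $\sigma_1,\dots,\sigma_k$, let $u$ be the product of the remaining labels, and let $m=uv$. All orderings of the points are equally likely, so each of $v,u,m$ is uniformly distributed among the monomials of its degree. In particular $\PP(v\in W)=w$ and $\PP(u\notin U)=\kappa(1-w)$.

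By strong stability, the events $v\in W$ and $u\in U$ are both increasing in the $\beta$'s and decreasing in the $\sigma$'s. By Harris's inequality, such events in independent variables are non-negatively correlated (see \cite{EPW}). Therefore
\begin{equation}\label{harris}
\PP(v\in W,\ u\notin U)\le\kappa\,w(1-w).
\end{equation}

Next let $f=\PP(v\in W\mid m)$. We claim that
\begin{equation}\label{variance}
\operatorname{Var}f\le\theta\,w(1-w),\qquad\text{where }\ \theta=\frac{k(t+n)}{t(k+n)}=1-\frac{ne}{t(k+n)}.
\end{equation}
Consider the adjoint operators $T\varphi=\EE[\varphi(v)\mid m]$ and $T^*\psi=\EE[\psi(m)\mid v]$. Write $v_i,m_i$ for the exponents of $x_i$, and let $\alpha\in\mathbb N^n$ have $|\alpha|=a\le k$. Given $m$, the monomial $v$ is a uniformly random choice of $k$ of its $t$ factors, so
\[
T\prod_i\binom{v_i}{\alpha_i}=\prod_{l=0}^{a-1}\frac{k-l}{t-l}\cdot\prod_i\binom{m_i}{\alpha_i}.
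\]
If $x_i$ occurs $y_i$ times among the first $j$ labels, the next label is $x_i$ with probability $(y_i+1)/(j+n)$. One such step multiplies the expectation of $\prod_i\binom{y_i+\alpha_i}{\alpha_i}$ by $(j+n+a)/(j+n)$. Hence
\[
T^*\prod_i\binom{m_i+\alpha_i}{\alpha_i}=\prod_{l=0}^{a-1}\frac{t+n+l}{k+n+l}\cdot\prod_i\binom{v_i+\alpha_i}{\alpha_i}.
\]
Let $\mathcal P_a$ be the space of functions of $v$ given by polynomials of degree $\le a$ in the $v_i$. Then $\mathcal P_0$ consists of the constants and $\mathcal P_k$ consists of all functions. The two formulas show that $T^*T$ preserves $\mathcal P_a$ and acts on $\mathcal P_a/\mathcal P_{a-1}$ as the scalar
\[
\prod_{l=0}^{a-1}\frac{(k-l)(t+n+l)}{(t-l)(k+n+l)}.
\]
Each factor lies in $[0,1]$ and the first one is $\theta$. So the self-adjoint operator $T^*T$ has eigenvalues at most $\theta$ on the functions of mean zero, which proves (\ref{variance}).

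Finally, let $\chi$ be the indicator function of the event $m\in UW$. Checking the two values of $\chi$, we see that
\[
\chi-f\ge f(1-f)-2f(1-\chi).
\]
By (\ref{variance}), $\EE[f(1-f)]\ge(1-\theta)w(1-w)$. By (\ref{harris}), $\EE[f(1-\chi)]=\PP(v\in W,\ m\notin UW)\le\kappa w(1-w)$. Hence $\EE\chi-w\ge(1-\theta-2\kappa)w(1-w)$, and this is non-negative by (\ref{gap}).
\end{proof}

\begin{theorem}\label{hilbert}
Let $F_1,\dots,F_r\in R$ be general forms of degrees $d=d_1\le\dots\le d_r$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $t\le2d-n+1$;
\item[(b)] $t\le2d-\sqrt{d\log(64d)}$;
\item[(c)] $t\le2d-1$ and $n>4d$.
\end{itemize}
Then $\mu_t$ has maximal rank, that is,
\[
\dim(R/I)_t=\max\Big\{0,\ N(t)-\sum_{i=1}^rN(t-d_i)\Big\}.
\]
In particular, Fr\"oberg's conjecture holds up to degree $t$.
\end{theorem}

\begin{proof}
We may assume that $t\ge d$. By Proposition \ref{criterion} it is enough to prove that $R$ satisfies $(*)_{k,t}$ for $0\le k\le t-d$. Let $\Phi\in\Sigma_h$, with kernels $U\subset R_{t-k}$ and $W\subset R_k$. Both have codimension $h$. By Lemma \ref{tangent} we have to show that $\codim UW\le hN(t)/N(k)$.

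In case (a) we have $t\ge2k+n-1$. Let $J$ be the ideal generated by $W$. Since $\Phi$ vanishes on $J_t$, we have $J_{t-k}\subset U$. Hence $(J^2)_t=J_{t-k}W\subset UW$, and Lemma \ref{squares}(c) applies.

For the other cases put $j=2d-t$ and $x=(n-1)/(d+n-1)$, so that $1\le j\le d$. We claim that $(1-x)^j\le x/4$. In case (c) this is clear, because $x\ge4/5$. In case (b) we may assume that $j<n-1$, since otherwise (a) holds. Then $x\ge j/(d+j)\ge j/(2d)$, and as $j\ge\sqrt d$,
\[
(1-x)^j\le \exp\left(-\frac{j^2}{2d}\right)\le\frac1{8\sqrt d}\le\frac j{8d}\le\frac x4 .
\]
Now $e=t-k\ge d>t/2$, so
\[
\frac{N(k)}{N(e)}\le\frac{N(d-j)}{N(d)}\le(1-x)^j\le\frac x4\le\frac n{4(k+n)}\le\frac{ne}{2t(k+n)}.
\]
Thus (\ref{gap}) holds and Lemma \ref{polya} applies.
\end{proof}

\begin{corollary}\label{froberg cor}
Suppose that $r'$ of the general forms $F_i$ have the least degree $d$. Assume that
\[
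r'\ge\binom{2n-2}{n-1},\qquad\text{or that}\qquad d\ge n-1\ \text{ and }\ r'\ge\binom{2d}{n-1}\Big/\binom d{n-1}.
\]
Then $\mu_t$ has maximal rank for every $t$, and Fr\"oberg's conjecture holds for $I$. In particular it holds if $r'>2^{n-1}$ and $d$ is large in terms of $n$.
\end{corollary}

\begin{proof}
If $d<n-1$, then $r'\ge N(n-1)\ge N(d)$, so $I=(x_1,\dots,x_n)^d$ and the assertions are clear. Otherwise put $k=d-n+1$ and $t=d+k$. Then
\[
\frac{N(t)}{N(k)}=\binom{2d}{n-1}\Big/\binom d{n-1}=\prod_{i=1}^{n-1}\frac{2k+n-1+i}{k+i}.
\]
The $i$-th factor is at most $(n-1+i)/i$, and it tends to $2$ as $d$ grows. So under either hypothesis $r'N(k)\ge N(t)$. By Theorem \ref{hilbert}(a), the maps $\mu_0,\dots,\mu_t$ have maximal rank and $\mu_t$ is surjective. Then so are all later ones.
\end{proof}

\begin{remark}
For $n=4$ the second bound is $8+12/(d-2)$. So for $d\ge14$, Fr\"oberg's conjecture for $r$ quaternary forms of degree $d$ can only fail for $r=6,7,8$.

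For fixed $n$, Theorem \ref{hilbert} reaches $k=d-n+1$, where the criterion of \cite{BDL} reaches $k=O(\sqrt d)$. Part (c) gives \cite[Theorem 2]{BDL} with a linear bound on $n$ and with arbitrary $d_2,\dots,d_r$. On the other hand, for small $d$ and $n$ there are cases of \cite{HL} and \cite{BDL} that Theorem \ref{hilbert} does not cover.
\end{remark}

\section{The minimal free resolution of an ideal of many general forms}\label{ghost}

From now on $r\ge2$, and $c$ is defined by the condition that $c+1$ is the least $t\ge0$ with $N(t)\le\sum_iN(t-d_i)$. Note that $c\ge d-1$. Let $V=R_1$, and for $1\le p\le n$ put
\[
M^p=\coker\Big(\textstyle\bigwedge^{p+1}V\otimes R(-1)\longrightarrow\bigwedge^pV\otimes R\Big),
\]
where the map is the Koszul differential. Thus $M^p$ is generated in degree $0$, the module $M^p(-p)$ is the $p$-th syzygy of $\kk$, and $M^n\cong R$. The next Koszul differential embeds $M^p$ in $\bigwedge^{p-1}V\otimes R(1)$. On $\mathbb P^{n-1}$ this gives the subbundle $\widetilde{M^p}=\Omega^{p-1}(p)$, which has rank $\binom{n-1}{p-1}$ and slope $1-\frac{p-1}{n-1}$. The Hilbert function of $M^p$ is also well known (cf.\ \cite{BE}):
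\begin{equation}\label{Np}
N_p(j):=\dim M^p_j=\binom{n-1}{p-1}\,\frac{j+1}{j+p}\,N(j+1)\qquad(j\ge0),
\end{equation}
and $N_p(j)=0$ for $j<0$. We set
\[
b_p=N_p(c)-\sum_{i=1}^rN_p(c-d_i),\qquad b_p^+=\max\{b_p,0\},\qquad b_p^-=\max\{-b_p,0\}.
\]

\begin{theorem}\label{main}
For each $n\ge2$ there is a number $\varepsilon=\varepsilon(n)$, with $0<\varepsilon\le1$, having the following property. Let $I$ be generated by general forms of degrees $d=d_1\le\dots\le d_r$, and assume that $c+2\le(1+\varepsilon)d$. Then $R/I$ has maximal socle degree $c$, and its minimal free resolution
\[
0\to\FF_n\to\dots\to\FF_1\to R\to R/I\to0
\]
is given by
\begin{align*}
\FF_1&=\bigoplus_{d_i\le c}R(-d_i)\oplus R(-c-1)^{b_1^+},\\
\FF_p&=R(-c-p+1)^{b_{p-1}^-}\oplus R(-c-p)^{b_p^+}\qquad(2\le p\le n).
\end{align*}
In particular, there are no ghost terms.
\end{theorem}

The first step is to express the Betti numbers in terms of the maps $\mu_c^{M^p}$. The resulting shape is that of \cite[Theorem 3.15]{MMR} and \cite{PR}. A similar use of the bundles $\Omega^p$ is standard for sets of points \cite{HS}.

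\begin{proposition}\label{betti}
Assume that $\mu_c$ is injective and $\mu_{c+1}$ is surjective. Let $\alpha_p$ and $\gamma_p$ be the dimensions of the kernel and the cokernel of $\mu_c^{M^p}$. Then
\[
\FF_1=\bigoplus_{d_i\le c}R(-d_i)\oplus R(-c-1)^{\gamma_1},\qquad
\FF_p=R(-c-p+1)^{\alpha_{p-1}}\oplus R(-c-p)^{\gamma_p}\quad(p\ge2).
\]
\end{proposition}

\begin{proof}
Let $A=R/I$ and $P=\bigoplus_{d_i\le c}R(-d_i)$. Since $\mu_c$ is injective, $P\to I$ is an isomorphism in all degrees $\le c$. This gives the generators of $I$ of degree $\le c$. It also shows that every syzygy of $I$ has degree $\ge c+1$, so $\Tor_p(A,\kk)_j=0$ for $p\ge2$ and $j<c+p-1$.

Since $A_{c+1}=0$, the Koszul complex gives $\Tor_p(A,\kk)_j=0$ for $j>c+p$, and
\[
\Tor_p(A,\kk)_{c+p}=\coker\Big(\textstyle\bigwedge^{p+1}V\otimes A_{c-1}\to\bigwedge^pV\otimes A_c\Big)=(A\otimes M^p)_c=\coker\mu_c^{M^p}.
\]
Finally, $(P\otimes M^p)_c=(I\otimes M^p)_c$ because $M^p$ is generated in degree $0$. Hence
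\[
\Tor_{p+1}(A,\kk)_{c+p}=\Tor_1(A,M^p)_c=\ker\big((I\otimes M^p)_c\to M^p_c\big)=\ker\mu_c^{M^p}.\qedhere
\]
\end{proof}

\begin{corollary}\label{shape}
Under the hypotheses of Corollary \ref{froberg cor}, the only possible ghost terms are copies of $R(-c-p)$ shared by $\FF_p$ and $\FF_{p+1}$, with $p\ge2$. That is, \cite[Conjecture 3.8]{MMR} holds for $I$.
\end{corollary}

\begin{proof}
Proposition \ref{betti} applies, so we only need that $\mu_c^{M^1}$ has maximal rank. Its source is zero if $c<d$. Otherwise it is the map $\mu_{c+1}$ for the forms of degree $\le c$, and Corollary \ref{froberg cor} applies to these forms.
\end{proof}

To prove Theorem \ref{main} we will show that $M^p$ satisfies $(*)_{k,t}$ when $t/(k+1)$ is large. This takes two lemmas. The first is a module version of Lemma \ref{squares}. Its point is that the exponent is $n-2$ rather than $n-1$.

\begin{lemma}\label{growth}
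For each integer $b\ge1$ there is a constant $C=C(n,b)$ with the following property. Let $T$ be a graded module generated by at most $b$ elements of degree $0$, let $T'\subset T$ be a graded submodule, and let $J=\Ann(T/T')$. Let $k\ge0$, and assume that $J$ contains a non-zero form of degree $\le b(k+1)$. Then for $t\ge C(k+1)$,
\[
\dim(T/JT')_t\le C\left(\frac t{k+1}\right)^{n-2}\dim(T/T')_k .
\]
\end{lemma}

\begin{proof}
Since $J^2T\subset JT'$, the module $T/JT'$ is a quotient of $(R/J^2)^b$. Also $R/J$ embeds in $(T/T')^b$. So it is enough to prove a bound of the same form for $H_{J^2}(t)$ in terms of $H_J(k)$.

Let $L=b(k+1)$. After a change of coordinates, the lexicographic initial ideal of $J$ contains $x_1^L$. So as a module over $S=\kk[x_2,\dots,x_n]$ we have
\[
R/\init(J)\cong\bigoplus_{a=0}^{L-1}(S/J_a)(-a)
\]
for certain monomial ideals $J_a\subset S$. For $j\ge2L$ and $a<L$ we have $\dim S_{j-a}/\dim S_{2L-a}\le(j/L)^{n-2}$. Applying Lemma \ref{squares}(a) first to the $J_a$ and then to $J$, we get
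\[
H_J(j)\le\left(\frac jL\right)^{n-2}H_J(2L)\le\left(\frac jL\right)^{n-2}\frac{N(2L)}{N(k)}H_J(k)\le\left(\frac jL\right)^{n-2}(2b+1)^{n-1}H_J(k).
\]
If $t\ge4L+n$, all the terms in Lemma \ref{squares}(b) have $2L\le j\le t$. Therefore $H_{J^2}(t)\le2^n(2b+1)^{n-1}(t/L)^{n-2}H_J(k)$.
\end{proof}

Part (b) of the second lemma is the stability of $\Omega^{p-1}$, which in characteristic zero goes back to Ramanan \cite{ramanan}. The usual argument gives part (a) as well, in any characteristic.

\begin{lemma}\label{stable}
Let $M=M^p$ and $\rho=\rk M$. Let $G\subset M$ be a graded submodule of rank $s$, with $0<s<\rho$. Then
\begin{itemize}
\item[(a)] $\dim G_k<sN_p(k)/\rho$ for every $k\ge0$;
\item[(b)] $c_1(\widetilde G)<s\big(1-\frac{p-1}{n-1}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi(G)$ denote either $\dim G_k$ or $c_1(\widetilde G)$. In both cases $\varphi$ is additive on exact sequences, integer valued, and bounded above on the graded submodules of $M$. Let $\lambda$ be the maximum of $\varphi(G)/\rk G$ over the non-zero ones, and call $G$ \emph{extremal} if $\varphi(G)=\lambda\rk G$. By additivity, sums and intersections of extremal submodules are extremal. The group $GL(V)$ permutes them.

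Let $G_1\neq0$ be extremal of minimal rank. The sum of all its translates defines a non-zero homogeneous subsheaf, hence a subbundle, of $\Omega^{p-1}(p)$. The stabilizer of a point acts irreducibly on the fiber, which up to a character is an exterior power of the standard representation of $GL_{n-1}$. So this sum has rank $\rho$.

Choose translates $G_1,\dots,G_q$ whose sum $G'$ is direct, with $q$ maximal. Any translate meets $G'$ in a non-zero extremal submodule, which has rank $\rk G_1$ by minimality. It follows that $\rk G'=\rho$. Then $\lambda\rho=\varphi(G')\le\varphi(M)\le\lambda\rho$, so $\varphi(G')=\varphi(M)=\lambda\rho$.

In the first case this says that $G'_k=M_k$, so $\widetilde{G'}=\widetilde M$. In the second it says that these two sheaves agree outside codimension two. Either way, taking double duals shows that $\widetilde M$ is a direct sum of $q$ non-zero sheaves. But the only endomorphisms of $\Omega^{p-1}$ are the scalars \cite{beilinson}, so $q=1$. Thus every non-zero extremal submodule has rank $\rho$, and $\lambda=\varphi(M)/\rho$. This proves both statements.
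\end{proof}

\begin{proposition}\label{key}
There is $\varepsilon=\varepsilon(n)\in(0,1]$ such that $M^p$ satisfies $(*)_{k,t}$ whenever $1\le p\le n$, $k\ge0$ and $k+1\le\varepsilon t$.
\end{proposition}

\begin{proof}
We write $A\lesssim B$ to mean that $A\le CB$ for a positive constant $C$ depending only on $n$. Put $M=M^p\subset R(1)^g$, where $g=\binom n{p-1}$, and put $\rho=\rk M$ and $K=k+1$. We assume throughout that $t/K$ is larger than a suitable constant depending only on $n$. By (\ref{Np}),
\begin{equation}\label{ratio}
\frac{N_p(t)}{N_p(k)}\ge\frac{N(t+1)}{N(K)}\ge\left(\frac t{nK}\right)^{n-1}.
\end{equation}

Fix $h$ and put $w=N_p(k)-h$. If $w=0$ there is nothing to prove, so let $w>0$. For $\Phi\in\Sigma_h$ let $W\subset M_k$ be the kernel of the pairing. It has dimension $w$, and $\Phi$ vanishes on $(RW)_t$. Let $Q$ be the fraction field of $R$, let $s\geq 1$ be the rank of $RW$, and let $G=M\cap QW$. The line $\bigwedge^s(QW)\subset\bigwedge^sQ^g$ is spanned by a vector $\pi$ whose coordinates are forms of some degree $e$ with no common factor. This vector is unique up to a scalar, and it determines $G$.

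Choose $s$ of the $g$ coordinates for which the corresponding coordinate $\pi_0$ of $\pi$ is non-zero. Projection onto them is an injective map $\operatorname{pr}:G\to R(1)^s$. The determinant of any $s$ elements of $\operatorname{pr}(G)$ is divisible by $\pi_0$. Taking $s$ elements of $W$ that are independent over $Q$, we get a non-zero determinant $\Delta$ of degree $sK$ with
\begin{equation}\label{cramer}
\Delta\cdot R^s\subset\operatorname{pr}(RW).
\end{equation}
In particular $e\le sK$. So $\Sigma_h$ is a finite union of constructible sets $\Sigma^{s,e}$, and it is enough to bound the dimension of each by $hN_p(t)/N_p(k)$.

Let $\Sigma_G\subset\Sigma_h$ be the set of those $\Phi$ that give a fixed $G$. On $\Sigma_G$ the restricted pairing $R_{t-k}\times G_k\to\kk$ has constant rank $\dim G_k-w$, and its kernel in $G_k$ is $W$. If $J$ is a homogeneous ideal with $JG\subset RW$, then its kernel in $R_{t-k}$ contains $J_{t-k}$. So by Lemma \ref{tangent},
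\begin{equation}\label{fiber}
\dim\Sigma_G\le\max_{\Phi\in\Sigma_G}\big(N_p(t)-\dim(J\cdot RW)_t\big),
\end{equation}
where for each $\Phi$ we may use any such $J$.

\medskip

\noindent{\bf Case 1:} $s=\rho$. Then $G=M$, and we take $J=\Ann(M/RW)$. It contains $\Delta$ by (\ref{cramer}). By (\ref{fiber}) and Lemma \ref{growth}, with $b=2^n$,
\[
\dim\Sigma_M\lesssim(t/K)^{n-2}\,h.
\]
By (\ref{ratio}), $\dim\Sigma_M\le hN_p(t)/N_p(k)$ when $t/K$ is large.

\medskip

\noindent{\bf Case 2:} $0<s<\rho$. Regard $T'=\operatorname{pr}(RW)$ as a submodule of $T=R^s$ generated in degree $K$. Take $J=\Ann(T/T')$. Then $\Delta\in J$, and $JG\subset RW$ because $\operatorname{pr}$ is injective on $G$. Put
\[
\delta=\dim(T/T')_K=sN(K)-w,\qquad \gamma=\frac s\rho N_p(k)-w .
\]
By (\ref{Np}),
\begin{equation}\label{difference}
\delta-\gamma=\frac{s(p-1)}{K+p-1}\,N(K)\lesssim K^{n-2}.
\end{equation}

\medskip

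\noindent{\bf Claim:} $N(e)\lesssim\delta\lesssim\gamma$.

\medskip

Outside codimension two, $\widetilde G$ is a subbundle of $\mathcal O(1)^g$ with Pl\"ucker vector $\pi$. Hence $c_1(\widetilde G)=s-e$, and Lemma \ref{stable}(b) gives
\begin{equation}\label{e bound}
e\ge e_0:=\left\lfloor\frac{s(p-1)}{n-1}\right\rfloor+1 .
\end{equation}

For $1\le i\le s$, let $\mathfrak b_i$ be the ideal formed by the $i$-th coordinates of those elements of $T'$ whose first $i-1$ coordinates vanish. It is non-zero by (\ref{cramer}), and $\delta=\sum_i\dim(R/\mathfrak b_i)_K$. Let $e_i$ be the degree of the greatest common divisor of $\mathfrak b_i$. A product of one element from each $\mathfrak b_i$ is the determinant of a triangular matrix with rows in $T'$, so it is divisible by $\pi_0$. Hence $\sum_{i=1}^s e_i\ge e$. The function $\psi(a)=N(K)-N(K-a)$ is non-decreasing and concave on the integers $a\ge0$, and $\psi(0)=0$. Therefore
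\begin{equation}\label{delta bound}
\delta\ge\sum_{i=1}^s\psi(e_i)\ge\psi(e).
\end{equation}
Now $1\le e\le\rho K$ and $\psi(\rho(K+1))=N(K)$. By concavity,
\[
N(e)\lesssim e^{n-1}\lesssim\frac{e}{\rho(K+1)}N(K)\le\psi(e)\le\delta .
\]

By (\ref{difference}), the second inequality of the Claim will follow from $K^{n-2}\lesssim\gamma$. The number $e_0$ is bounded in terms of $n$, so $\psi(e_0)/N(K)=e_0(n-1)/K+O(K^{-2})$. From (\ref{difference}), (\ref{e bound}) and (\ref{delta bound}) we get
\[
\gamma\ge N(K)\left(\frac{e_0(n-1)-s(p-1)}K-O(K^{-2})\right),
\]
with an implied constant depending only on $n$. The numerator is a positive integer. So $K^{n-2}\lesssim\gamma$ for all $K$ beyond some $K_0(n)$. For the remaining $K$, Lemma \ref{stable}(a) applied to $RW$ shows that the integer $\rho\gamma$ is positive, so $\gamma\ge1/\rho$. This proves the Claim.

We now apply Lemma \ref{growth} to $T'\subset T$ in degrees $K$ and $t+1$. It gives
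\[
\dim(J\cdot RW)_t=\dim(JT')_{t+1}\ge sN(t+1)-C_1(t/K)^{n-2}\delta,
\]
where $C_1$ depends only on $n$. The pairs $(\Phi,[\pi])$ with $\Phi\in\Sigma^{s,e}$ form a constructible set. It maps to a projective space of dimension less than $\binom gsN(e)$, and the fibers are the sets $\Sigma_G$. By (\ref{fiber}) and the Claim,
\[
\dim\Sigma^{s,e}\le N_p(t)-sN(t+1)+C_2(t/K)^{n-2}\gamma,
\]
where $C_2$ depends only on $n$. On the other hand, $N_p(j)\le\rho N(j+1)$ for all $j\geq0$, and so
\begin{align*}
h\frac{N_p(t)}{N_p(k)}=N_p(t)-w\frac{N_p(t)}{N_p(k)}
&\ge N_p(t)-\frac{\rho w}{N_p(k)}N(t+1)\\
&=N_p(t)-sN(t+1)+\frac{\rho N(t+1)}{N_p(k)}\gamma\\
&\ge N_p(t)-sN(t+1)+\frac{N(t+1)}{N(K)}\gamma .
\end{align*}
Since $\gamma>0$, a comparison using (\ref{ratio}) shows that $\dim\Sigma^{s,e}\le hN_p(t)/N_p(k)$ as soon as $t/K\ge C_2n^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varepsilon$ from Proposition \ref{key}. Let $t=c$ or $t=c+1$. If $k=t-d_i\ge0$, then
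\[
k+1\le c+2-d\le\varepsilon d\le\varepsilon t.
\]
By Propositions \ref{key} and \ref{criterion}, the maps $\mu_t^{M^p}$ have maximal rank for all $p$. For $p=n$, the definition of $c$ now shows that $\mu_c$ is injective but not surjective, and that $\mu_{c+1}$ is surjective. So Proposition \ref{betti} applies, with $\alpha_p=b_p^-$ and $\gamma_p=b_p^+$. The only summand that $\FF_p$ and $\FF_{p+1}$ could share is $R(-c-p)$, and one of its multiplicities $b_p^+$, $b_p^-$ is zero.
\end{proof}

\begin{corollary}\label{main cor}
Let $r_0(n)=(1+2/\varepsilon(n))^{n-1}$. If at least $r_0(n)$ of the general forms $F_i$ have the least degree $d$, then $R/I$ has the minimal free resolution given in Theorem \ref{main}. In particular, an ideal of $r\ge r_0(n)$ general forms of the same degree has no ghost terms, whatever that degree is.
\end{corollary}

\begin{proof}
If $\varepsilon d<1$, then $N(d)\le(d+1)^{n-1}\le r_0(n)$. In this case $c=d-1$, the map $\mu_{c+1}$ is surjective, and the maps $\mu_c^{M^p}$ have zero source. So Proposition \ref{betti} gives the result.

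Otherwise let $k=\lfloor\varepsilon d\rfloor-1\ge0$. Then $k+1\ge\varepsilon d/2$, so
\[
\frac{N(d+k)}{N(k)}\le\left(1+\frac d{k+1}\right)^{n-1}\le r_0(n).
\]
Hence $c+1\le d+k$, which gives $c+2\le(1+\varepsilon)d$.
\end{proof}

Some condition on the degrees is necessary, however large $r$ is. The following example uses the reduction modulo a linear generator described in \cite[Proposition 3.1]{MMR2}.

\begin{example}
Let $n=3$ and $r\ge4$. Take one general linear form and $r-1$ general forms of degree $a$, where $a>r-2$ and $a$ is not divisible by $r-2$. Modulo the linear form we have $r-1$ general binary forms. Their Hilbert function \cite{froberg} shows that their $r-2$ syzygies have degrees $j=a+\lfloor a/(r-2)\rfloor$ and $j+1$, and that both degrees occur. The minimal free resolution of $R/I$ is the tensor product of their resolution with $R(-1)\to R$. So $R(-j-1)$ is a summand of both $\FF_2$ and $\FF_3$. It does not come from the Koszul complex on the generators, whose third module starts in degree $2a+1>j+1$.
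\end{example}

\section{The Weak Lefschetz property and some questions}\label{wlp}

Recall that $R/I$ has the Weak Lefschetz property if multiplication by a general linear form has maximal rank in each degree. In \cite[Proposition 4.3]{MMR} this is deduced from Anick's theorem for all ideals of general forms in four variables. The same reduction to one fewer variable now gives a result for every $n$.

\begin{proposition}
Let $n\ge3$, and assume that at least $\binom{2n-4}{n-2}$ of the general forms $F_i$ have the least degree. Then $R/I$ has the Weak Lefschetz property.
\end{proposition}

\begin{proof}
Let $L$ be a general linear form. The restrictions $\bar F_i$ are general forms in $\bar R=R/(L)$. By Corollary \ref{froberg cor}, the corresponding maps $\bar\mu_t$ all have maximal rank. Consider $\times L:(R/I)_{t-1}\to(R/I)_t$. Its cokernel is $\coker\bar\mu_t$, so it is surjective if $\bar\mu_t$ is. Suppose instead that $\bar\mu_t$ is injective, and that $LB=\sum A_iF_i$ with $\deg B=t-1$. Then every $\bar A_i$ is zero, so $L$ divides every $A_i$, and $B\in I$. Hence $\times L$ is injective.
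\end{proof}

Our method says nothing about degrees $t\ge2d$, so it does not settle Fr\"oberg's conjecture when there are few generators. It also leaves a short range of degrees below $2d$.

\begin{question}
Does $R$ satisfy $(*)_{k,t}$ whenever $t\ge2k+1$? Since $N(2d-1)\le2^{n-1}N(d-1)$, this would give Fr\"oberg's conjecture for $r\ge2^{n-1}$ forms of any one degree.
\end{question}

The constant $r_0(n)$ could be extracted from the proof of Proposition \ref{key}, but it would be very large and we have not computed it.

\begin{question}
What is the least value of $r_0(n)$ for which the conclusion of Corollary \ref{main cor} holds? More generally, if $d_1\ge2$, can there be non-Koszul ghost terms when $r$ exceeds the bound $2n-2$ of \cite{MMR}?
\end{question}

\end{document}
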